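\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand\ord{\mathbf{Ord}}
\newcommand\cf{\operatorname{cf}}
\newcommand\otp{\operatorname{otp}}
\newcommand\dom{\operatorname{Dom}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\UU{\mathcal{U}}
\newcommand\GG{\mathcal{G}}
\newcommand\AAA{\mathfrak{A}}

\title[Short sequences of measures in $C^*$]{Short sequences of measures in $C^*$\\ without core models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inner models, Cofinality logic, Iterated ultrapowers, Indiscernibles}

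\begin{document}

\begin{abstract}
We give a new proof of Ya'ar's theorems on the cofinality-$\omega$ constructible model $C^*$. We show that $C^*$ contains all short mice; we determine $C^*$ in $L[\UU]$, for a short sequence of measures $\UU$, and in its Prikry extensions; and we show that every inner model $L[\UU]$ of this kind has an iterate which is an inner model of $C^*$. All three follow from one statement, proved by an argument with indiscernibles that uses neither core models nor the mouse order.
\end{abstract}
\maketitle

\section{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{IMEL} defined the inner model $C^*$ by running G\"odel's construction with a quantifier for ``has cofinality $\omega$''. Equivalently, $C^*=L[\ord_\omega]$, where $\ord_\omega$ is the class of ordinals whose cofinality in $V$ is $\omega$. They proved that $C^*$ includes the Dodd--Jensen core model, and an inner model with a measurable cardinal if there is one, and they computed $C^*$ in $L^\mu$. Ya'ar extended these results to Koepke's \emph{short} sequences of measures \cite{Koepke}, those whose length is less than their first measurable:

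\begin{thm*}[Ya'ar \cite{Yaar}]\leavevmode
\begin{enumerate}
\item For simple $D\in C^*$, all short $D$-mice belong to $C^*$.
\item If $V=L[\UU]$ with $\UU$ short, then $C^*$ is obtained by iterating each measure $\omega^2$ times and adjoining the sequence of limit critical points. A similar description holds after Prikry forcing at any set of the measurables.
\item If some inner model has a short sequence of measures of length $\chi$, then so does some inner model of $C^*$.
\end{enumerate}
\end{thm*}

The first half of (2) is also stated, with a sketch of proof, by Welch \cite[Theorem 6.1]{Welch}. The proofs in \cite{IMEL,Yaar} rest on an idea which we keep: among the regular cardinals of an iterate, limit critical points can be picked out by their true cofinality. To use it, $C^*$ must know which ordinals are regular in the iterate. In \cite{Yaar} it learns this, one measure at a time, from core models $K[D]^{C^*}$, and a recursion of this kind is carried out for each of the three clauses.

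We prove the theorem from a single statement: \emph{if $C^*$ has sequences generating the first $\gamma$ measures of a short iterable model, then it has all of that model's subsets of the next measurable}. The statement is proved by an induction in which values of Skolem functions are added one at a time, so that only limit stages need an argument. Clauses (2) and (3) then take about a page each. We need no core model, no well-ordering of mice, and no genericity of critical sequences, and the cofinality computations for $L[\UU]$ in \cite{Yaar} reduce to the short Lemma \ref{lem:bounded}. The cost is one condensation lemma. We also get slightly more in (3): the model in $C^*$ is an iterate of the given one, and has an explicit definition.

Section \ref{sec:hulls} collects the facts on iterations and sets up the hulls. Its names and locations are adapted from the hyperfine structure of Friedman and Koepke \cite{FK}, which descends from Silver's machines. Section \ref{sec:mice} proves the statement above and clause (1). It combines the cofinality test of \cite{IMEL} and Ya'ar's recursion on the measures with Silver's arguments for $0^\#$ and Kunen's comparison through club filters \cite{Kunen}. Sections \ref{sec:compute} and \ref{sec:inner} prove clauses (2) and (3).

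\section{Short mice and their hulls}\label{sec:hulls}

We begin with the terminology of \cite{Koepke,Yaar}.

\begin{defn}
A set $D$ is \emph{simple} if it consists of pairs $\langle\delta,a\rangle$ with $a\subseteq\delta\in\ord$, and contains $\langle\delta,\delta\rangle$ along with each such pair. A \emph{premouse over $D$} is a structure $M=\langle J_\alpha[D,F],\in,D,F\rangle$, with $F\subseteq M$ simple and nonempty, in which the sections of $F$ are normal measures on cardinals above $\sup\dom D$. We list these cardinals increasingly as $\langle\kappa^\beta\mid\beta<\chi\rangle$. Call $M$ \emph{short} if the measurables below any ordinal of $M$ have order type less than $\kappa^0$. A \emph{short $D$-mouse} is an iterable short premouse which is the $\Sigma_1$ hull of $\rho\cup p$ for some $\rho<\kappa^0$ and finite $p$.
\end{defn}

For $D\neq\varnothing$ the definition of shortness in \cite{Yaar} asks for more, which we shall not need. A \emph{short $L[\UU]$} is an inner model $L[\UU]$ in which $\UU$ is a sequence of normal measures on increasing cardinals $\langle\kappa^\beta\mid\beta<\chi\rangle$, with $\chi<\kappa^0$. Such a model satisfies GCH \cite{Mitchell}. It is iterable, and its levels above the measurables are iterable short premice over $\varnothing$.

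To iterate \emph{according to} $\langle\theta_\beta\mid\beta<\chi\rangle$ is to apply the $\beta$th measure $\theta_\beta$ times, in increasing order of $\beta$. The critical points arising from the $\beta$th measure form the $\beta$th \emph{block} $I_\beta$. The \emph{pattern} of an increasing tuple lists the blocks to which its entries belong. The following is standard; see \cite{Kunen} and \cite[\S2]{Koepke}.

\begin{fact}\label{fact:it}
Let $j:M\to N$ be such an iteration of an iterable short premouse, or of a short $L[\UU]$. In the latter case ``$\Sigma_1$'' may be omitted below.
\begin{enumerate}[label=(\alph*)]
\item The map $j$ is $\Sigma_1$-elementary, and the measurables of $N$ are the $j(\kappa^\beta)$. The critical points increase, and each block is closed below its supremum. The power set of a critical point does not change from its stage on.
\item If $\theta_\beta$ is a limit ordinal, then $j(\kappa^\beta)=\sup I_\beta$, and the $\beta$th measure of $N$ consists of the sets containing a final segment of $I_\beta$.
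\item Every $y\in N$ is $j(f)(d)$ for some $f\in M$ and tuple $d$ of critical points. If $y$ is an ordinal, the entries of $d$ can be taken $\leq y$.
\item The truth in $N$ of a $\Sigma_1$ formula about $j(x)$ and $d$ depends only on $x$ and the pattern of $d$, and not on the $\theta_\beta$. For a fixed iteration, and tuples with entries at or above a critical point $c$, parameters below $c$ may be added.
\end{enumerate}
\end{fact}

In view of (b), we describe measures by blocks. A \emph{block sequence} is a sequence $I=\langle I_\beta\mid\beta<\chi\rangle$ of nonempty sets of limit ordinals without last elements, such that $\lambda_\beta:=\sup I_\beta<\min I_{\beta'}$ for $\beta<\beta'$. Put
\[
F^I=\{\langle\lambda_\beta,a\rangle\mid \beta<\chi,\ a\subseteq\lambda_\beta\text{ contains a final segment of }I_\beta\}.
\]

Fix a simple $D$ and let $S_\nu=S_\nu[D,F^I]$ be Jensen's auxiliary hierarchy, in its transitive version \cite[\S1]{SZ}. Thus $J_\alpha=S_{\omega\alpha}$, and $S_\nu\cap\ord=\nu$ for limit $\nu$. The map $\mu\mapsto\langle S_\xi\mid\xi\leq\mu\rangle$ is $\Sigma_1$ over each $J_\alpha$. The set $S_{\mu+1}$ consists of $S_\mu\cup\{S_\mu\}$ and the values on it of finitely many binary functions $G_i$. Because rudimentary functions can be substituted into $\Sigma_0$ formulas, we have:
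\begin{enumerate}[label=(S)]
\item A $\Sigma_0$ statement in $\in$ about such values translates into a first order statement over $\langle S_\mu,\in,D,F^I\rangle$ about their arguments. The translation depends only on the formula, the indices $i$, and which arguments are $S_\mu$ itself.
\end{enumerate}

\begin{defn}\leavevmode
\begin{enumerate}
\item A \emph{name of rank $\mu$} is the symbol $\dot S_\mu$, or an expression $G_i^\mu(t,t')$ in which each of $t,t'$ is $\dot S_\mu$ or a name of smaller rank. Names have the evident values, and those of rank $<\nu$ give exactly the elements of $S_\nu$. Erasing the ordinals from a name leaves its \emph{shape}. List the shapes, and the tuples of shapes, in type $\omega$. Well-order names by rank, then by shape, then lexicographically by their ordinals.
\item A \emph{location of level $\nu$} is a triple $(\nu,\exists v\,\varphi,\vec t\,)$, where $\vec t$ assigns names of rank $<\nu$ to the free variables. Its \emph{witness}, if any, is the least name of rank $<\nu$ whose value satisfies $\varphi(v,\vec t\,)$ in $\langle S_\nu,\in,D,F^I\rangle$. Well-order the existential formulas so that subformulas come first and those with $\Sigma_0$ matrix form an initial segment. Well-order locations by level, formula, shapes, and then lexicographically by their ordinals.
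\item For a location $s$, the structure $\AAA_s$ on the ordinals has the order, the successor function, and the partial functions taking the ordinals of a location $r<s$ to the $k$th ordinal of its witness. There is one function for each $k$, formula, and choice of shapes for $\vec t$ and the witness. A \emph{statement} is an equation or inequality between terms, counted as false if a term is undefined.
\end{enumerate}
\end{defn}

Both well-orders are preserved by increasing substitutions of ordinals. Two more properties are immediate, since a term consults only finitely many locations.
\begin{enumerate}[label=(H\arabic*)]
\item If $r<s$, each statement of $\AAA_r$ is a Boolean combination of statements of $\AAA_s$, using the ordinals of $r$ as constants.
\item If $s$ is the successor of $r$, each statement of $\AAA_s$ is a Boolean combination of statements of $\AAA_r$, using the ordinals of $r$ and of its witness as constants.
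\end{enumerate}

\begin{defn}
Let $P=(I,\gamma,s,p)$, where $I$ is a block sequence, $\gamma<\chi$, $s$ is a location, and $p$ is a finite set of ordinals containing those of $s$. Call $I\res\gamma$ the \emph{base}, and put $I^*=\bigcup_{\beta\geq\gamma}I_\beta$ and $\rho=\min I_\gamma$. We require $\rho>\sup\dom D$. The members of $p$ and all the $\lambda_\beta$ are regarded as constants, and $H(X)$ is the closure in $\AAA_s$ of $X$ and the constants. We write $I^*_P,\rho_P,H^P$ when needed.

We call $P$ \emph{homogeneous} if, for every $c\in I^*$, the truth of a statement about ordinals below $c$ and an increasing tuple $d$ from $I^*\smallsetminus c$ depends on $d$ only through its pattern. Its \emph{type} records these truth values for $c=\rho$. A homogeneous $P$ is a \emph{system} if its \emph{hull} $H(\rho\cup I^*)$ is an ordinal.
\end{defn}

The hull of a system is the transitive collapse of a term model. So $I$ can be recovered from the base, the type and the lengths of the blocks, in any inner model containing these.

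A \emph{support} of a finite set $q$ of ordinals is a finite $e\subseteq I^*$ such that $H(\rho\cup e)$ contains all members of $q$ in the hull. Ordinals above the hull of a system are inert: they occur in no location before $s$, so only the successor function acts on them.

\begin{lem}\label{lem:shift}
Let $P$ be homogeneous, $\beta\geq\gamma$, $c\in I_\beta$ and $X\subseteq c$. Let $K\subseteq I^*\smallsetminus c$ have infinitely many members in each block from the $\beta$th on.
\begin{enumerate}[label=(\alph*)]
\item $H(X\cup(I^*\smallsetminus c))\cap c=H(X\cup K)\cap c$.
\item If $c'\in I_\beta\cap c$ and $X\subseteq c'$, then this set is contained in $c'$.
\item If $P$ is a system, then $c\subseteq H(\rho\cup(I^*\cap c)\cup K)$. Hence $|c|\leq|\rho|+|\chi|+|I^*\cap c|$, and $I_\beta$ is closed in $\lambda_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x,y<c$, the statement $y=\sigma(x,d)$ stays true when $d$ is replaced by a tuple from $K$ with the same pattern. This is (a). In (b) we may therefore take $d$ above $c$, and then homogeneity at $c'$ turns $\sigma(x,d)<c$ into $\sigma(x,d)<c'$. In a system $c\subseteq H(\rho\cup I^*)$, so (a) gives the inclusion in (c), and the bound follows. If $c$ has limit index in $I_\beta$, then by (b) each $y<c$ is below some member of $I_\beta\cap c$.
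\end{proof}

\begin{lem}[Condensation]\label{lem:cond}
Let $(I,\gamma,s,p)$ be homogeneous, with $s$ of level $\nu$. Let $J$ be a block sequence with $J\res\gamma=I\res\gamma$, $\rho\in J_\gamma$, and $J_\beta\subseteq I_\beta$ for all $\beta$. Let $\pi$ enumerate $X=H(\rho\cup J^*)$ increasingly, and let bars denote preimages under $\pi$.
\begin{enumerate}[label=(\alph*)]
\item If $\beta\geq\gamma$ and $\langle\lambda_\beta,a\rangle$, with $a\subseteq\lambda_\beta$, has a name of rank $<\nu$ with ordinals in $X$, then $a$ contains or is disjoint from a final segment of $I_\beta$.
\item The \emph{collapse} $(\bar J,\gamma,\bar s,\bar p)$ is a system, and $\pi$ is an isomorphism from its hull onto $X$.
\item If all locations of level $\nu$ with $\Sigma_0$ matrix precede $s$, then applying $\pi$ to names gives a $\Sigma_1$-elementary map $S_{\bar\nu}[D,F^{\bar J}]\to S_\nu[D,F^I]$ which is the identity below $\rho$.
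\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ have a name of rank $<\nu$ with ordinals in $X$, and so with a support $e\subseteq J^*$. Let $\beta\geq\gamma$ and $\lambda_\beta<\nu$. For $c\in I_\beta$ consider the assertion
\[
\psi(y,c):\qquad y=\langle\lambda_\beta,a\rangle\text{ for some $a$ with }c\in a\subseteq\lambda_\beta.
\]
It is $\Sigma_0$ in $y$, $S_{\lambda_\beta}$ and $S_c$. By (S) it says that a certain location of level $<\nu$ has a witness, that is, that one of certain terms is defined. By homogeneity its truth value is the same for all $c\in I_\beta$ above $e\cap I_\beta$. This proves (a).

As $X$ is closed under successor, its limit ordinals collapse to limit ordinals. Also $\bar\lambda_\beta=\sup\bar J_\beta$. Indeed, for $\beta\geq\gamma$ a member of $X\cap\lambda_\beta$ is below all large $c\in I_\beta$, and hence by homogeneity below all large $c\in J_\beta$.

Write $\bar S_\mu=S_\mu[D,F^{\bar J}]$. We show by induction on $\mu\leq\bar\nu$ that applying $\pi$ to names defines a map $\bar S_\mu\to S_{\pi(\mu)}$ which is $\Sigma_0$-elementary in $\in$, preserves both predicates, and is fully elementary if $\mu<\bar\nu$. For $\mu\leq\rho$ the hierarchies coincide and the map is the identity, so let $\mu>\rho$.

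That the map is well defined and $\Sigma_0$-elementary follows from (S), by elementarity at the largest rank of the names involved. Next suppose $\bar y\mapsto y$. If one of $\bar y,y$ is a pair $\langle\delta,a\rangle$ with $a\subseteq\delta<\rho$, then $\bar y=y$. This takes care of $D$ and the base. If $\beta\geq\gamma$ and $\bar\lambda_\beta<\mu$, then by the first paragraph $y$ is in the $\beta$th part of $F^I$ iff $\psi(y,c)$ holds for all large $c\in J_\beta$. By $\Sigma_0$-elementarity this holds iff $\bar y$ is in the $\beta$th part of $F^{\bar J}$. If $\bar\lambda_\beta\geq\mu$, neither level meets the $\beta$th part.

Finally, $X$ contains the ordinals of the witness of every location before $s$ whose own ordinals are in $X$. So the Tarski--Vaught argument gives elementarity when $\mu<\bar\nu$. When $\mu=\bar\nu$ it gives (c), and it shows that $\varphi$ is preserved whenever some location $(\nu,\exists v\,\varphi,\vec t\,)$ precedes $s$, because subformulas come first. Consequently a location $r<\bar s$ has a witness iff $\pi(r)$ does, and $\pi$ maps one witness to the other. Thus $\pi$ is an isomorphism, and (b) follows.
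\end{proof}

We shall use three operations on a system $(I,\gamma,s,p)$. None of them increases the location.

\smallskip\noindent\emph{Cutting.} Keep an initial segment $J_\beta$ of limit length in each block from the $\gamma$th on, and collapse. The base and type are unchanged. If the blocks before the $\beta$th are kept whole, then the collapse is the identity below $\sup J_\beta$, by Lemma \ref{lem:shift}(c).

\smallskip\noindent\emph{Rebasing.} Let $E_\beta$ be cofinal in $I_\beta$ for every $\beta$, with $E\res\gamma=I\res\gamma$. By Lemma \ref{lem:cond}(a), $F^E$ and $F^I$ agree on $S_\nu$, where $\nu$ is the level of $s$. So they give the same structure $\AAA_s$. For $\beta\geq\gamma$ we therefore get a system by replacing $\gamma$ with $\beta$ and $I\res\beta$ with $E\res\beta$. The old type can be computed from the new type and $E\res\beta$, which supplies tuples for the lost blocks.

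\smallskip\noindent\emph{Deriving.} Let $r<s$, let $q$ be a finite subset of the hull containing $p$ and the ordinals of $r$, and let $e$ be a support of $q$. From each block meeting $e$, discard everything up to and including its last member in $e$, leaving $I'$. Then $F^{I'}=F^I$, and $(I',\gamma,r,q)$ is homogeneous by (H1), since tuples from $I'$ with the same pattern are placed in the same way relative to $e$. Its collapse is a system \emph{derived at $r$}. It has the same base and a strictly smaller location.

\section{Short mice belong to $C^*$}\label{sec:mice}

Say that the first $\gamma$ measures of $M$ are \emph{generated in $C^*$} if they are given by $F^E\cap M$ for some block sequence $E\in C^*$ of length $\gamma$. For $\gamma=0$ this always holds.

\begin{thm}\label{thm:main}
Let $M$ be an iterable short premouse over $D\in C^*$, let $\gamma<\chi$, and suppose that the first $\gamma$ measures of $M$ are generated in $C^*$. Then for every finite $u\subseteq M$, the transitive collapse of the $\Sigma_1$ hull of $\kappa^\gamma\cup u$ in $M$ belongs to $C^*$.
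\end{thm}

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $D\in C^*$ is simple, every short $D$-mouse is in $C^*$. Hence the class $K[D]$ of sets constructible from these mice equals $K[D]^{C^*}$.
\item If $M$ is a short $L[\UU]$ whose first $\gamma<\chi$ measures are generated in $C^*$, then $\mathcal P(\kappa^\gamma)\cap M\subseteq C^*$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) take $\gamma=0$, and recall that iterability is absolute for inner models \cite[Theorem 2.7]{Koepke}. For (b), given $x\subseteq\kappa^\gamma$ in $M$, apply the theorem to a large level of $M$ and $u=\{x\}$.
\end{proof}

The theorem is a special case of a statement about systems. Fix $D\in C^*$, the number $\chi$ of blocks, and a cardinal $\Theta=\aleph_\Theta>\chi$. Call a system \emph{full} if $\rho<\Theta$ and every block outside the base has order type $\Theta$.

\begin{prop}\label{prop:full}
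A full system whose base is in $C^*$ is itself in $C^*$.
\end{prop}

\begin{proof}
Suppose not, and let $P$ be a counterexample with least location. Then the type of $P$ is not in $C^*$. By minimality:
\begin{enumerate}[label=($*$)]
\item If a full system has its base in $C^*$ and its location is at most that of $P$, then all systems derived from it are in $C^*$.
\end{enumerate}
Cut every block of $P$ outside the base to length $\omega_1\cdot\omega$, where $\omega_1=\omega_1^V$. Call the result $B=(I,\gamma,s,p)$; the symbols $\rho,\lambda_\beta$ will refer to $B$. We shall find in $C^*$ a sequence of cofinal subsets of the blocks of $B$.

First, $s$ is a limit location. If it were the least location, the type would be determined by the base and finitely many ordinals describing the position of $p$. Suppose it is the successor of $r$. Derive from $P$ at the image of $r$, putting the ordinals of its witness among the constants. The derived system is in $C^*$ by $(*)$, and by (H2) it computes the type of $B$, which is that of $P$. Both cases are impossible.

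Let $\delta$ be the cofinality of the set of locations before $s$. Let $Z$ be $\ord_\omega$ if $\delta>\omega$, and the class of ordinals of uncountable cofinality if $\delta=\omega$. Then $Z\cap\Theta\in C^*$, and no member of $Z$ has cofinality $\delta$. Put $E\res\gamma=I\res\gamma$ and
\[
E_\beta=\{\eta\in Z\cap\lambda_\beta\mid\eta\text{ is a limit point of }I_\beta\}\qquad(\gamma\leq\beta<\chi).
\]
Since $I_\beta$ is closed, $E_\beta$ is a cofinal subset of it, of order type $\tau=\otp(Z\cap\omega_1\cdot\omega)$.

For a base $b\in C^*$, call $\eta$ \emph{$b$-regular} if $H^Q(\zeta\cup I_Q^*)\cap\eta$ is bounded in $\eta$ for every $\zeta<\eta$ and every full system $Q\in C^*$ with base $b$ and $\rho_Q>\eta$. This notion is definable in $C^*$, as being a full system is absolute. In the next two claims assume that $\gamma\leq\beta<\chi$, that $E\res\beta\in C^*$, and that $\eta$ is a limit ordinal with
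\[
\rho_\beta:=\max\bigl(\rho,\sup\nolimits_{\beta'<\beta}\lambda_{\beta'}\bigr)<\eta<\lambda_\beta.
\]

\begin{claim}\label{cl:limit}
If $\eta$ is a limit point of $I_\beta$, then it is $E\res\beta$-regular.
\end{claim}

\begin{claim}\label{cl:other}
If $\eta$ is $E\res\beta$-regular and not a limit point of $I_\beta$, then $\cf^V(\eta)=\delta$.
\end{claim}

Granting these, whenever $E\res\beta\in C^*$ the set $E_\beta$ consists of the first $\tau$ members of $Z$ above $\rho_\beta$ which are $E\res\beta$-regular. This is a recursion that $C^*$ can carry out, and by induction on $\beta$ it produces $E$. So $E\in C^*$. Now $C^*$ can compute $\AAA_s$ from $F^E$ and read off the type of $B$ on tuples from $E$, a contradiction.
\end{proof}

To prove the claims, let $P_\beta$ be obtained from $P$ by cutting only the blocks with index in $[\gamma,\beta)$ to length $\omega_1\cdot\omega$. Cutting the remaining blocks as well gives $B$. So the hull of $B$ embeds into that of $P_\beta$ by a map which is the identity below $\lambda_\beta$. We may therefore rebase $P_\beta$ on $E\res\beta$, and we keep the name $P_\beta$ for the result. It is a full system to which $(*)$ applies. Its type is not in $C^*$, since together with $E\res\beta$ it computes the type of $P$.

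\begin{proof}[Proof of Claim \ref{cl:limit}]
Let $Q$ and $\zeta$ be as in the definition of regularity. For $\beta\leq\beta'<\chi$ choose regular cardinals $\mu_{\beta'}<\Theta$, each greater than $\rho_Q$, $\chi$ and the supremum of the earlier ones. Cut $P_\beta$ and $Q$ to these lengths, obtaining $P'$ and $Q'$ with locations $t$ and $r$. This moves no ordinal $\leq\eta$. By Lemma \ref{lem:shift}(c), the $\beta'$th blocks of both are clubs in $\mu_{\beta'}$. Their intersections are thus cofinal in both, and we may use these to define the predicate $F$ for both systems. Let $K$ be the union of the intersections.

Suppose $t\leq r$. Express the constants of $P'$ by terms of $Q'$, apart from inert ones, and test statements on tuples from $K$ that lie above the support in each block. By (H1), and since $\rho_{P'}<\eta<\rho_Q$, this computes the type of $P'$ from that of $Q$. But the former is not in $C^*$.

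So $r<t$. Let $e$ be a support in $P'$ of the constants of $Q'$. By Lemma \ref{lem:shift}(a),
\[
H^Q(\zeta\cup I^*_Q)\cap\eta=H^{Q'}(\zeta\cup K)\cap\eta
\subseteq H^{P'}\bigl(\zeta\cup\rho_{P'}\cup(e\cap\eta)\cup(I^*_{P'}\smallsetminus\eta)\bigr)\cap\eta.
\]
As $\eta$ is a limit point of $I_\beta$, some $c'\in I_\beta\cap\eta$ includes $\zeta\cup\rho_{P'}\cup(e\cap\eta)$. By Lemma \ref{lem:shift}(b), the last set is contained in $c'$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:other}]
Let $c=\min(I_\beta\smallsetminus\eta)$, and choose $\zeta<\eta$ with $\rho\cup(I^*\cap c)\subseteq\zeta$. Let $K$ consist of a cofinal $\omega$-sequence above $c$ in each block of $B$ from the $\beta$th on. For $r<s$ let $X_r$ be the closure in $\AAA_r$ of $\zeta\cup K$ and the constants of $B$. These sets increase with $r$. Since $s$ is a limit, their union is $H^B(\zeta\cup K)$, which includes $\eta$ by Lemma \ref{lem:shift}(c). So it suffices to show that each $X_r\cap\eta$ is bounded in $\eta$.

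Take a support $e$ of the ordinals of $r$ with $c\in e$. Deriving with $e$ discards only finitely many members of $K$. Move to $P_\beta$ by the embedding above and derive at the image of $r$, adding the images of these finitely many members to the constants and the support. The result $Q$ has base $E\res\beta$ and $\rho_Q>\eta$, and $Q\in C^*$ by $(*)$. Neither the embedding nor the collapse moves an ordinal below $\eta$. Hence $X_r\cap\eta\subseteq H^Q(\zeta\cup I^*_Q)\cap\eta$, which is bounded by the regularity of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Theta=\aleph_\Theta>|M|$, and let $j:M\to N$ use each measure from the $\gamma$th on $\Theta$ times. Let $I$ be the given generating sequence followed by the blocks of this iteration. Then $N=S_\nu[D,F^I]$ for a limit $\nu$, and $\min I_\gamma=\kappa^\gamma$. Let $s$ be the first location of level $\nu$ whose matrix is not $\Sigma_0$; its ordinals other than $\nu$ are finite. Let $p$ consist of the ordinals of $s$ and the $j$-images of the ordinals in some names for the members of $u$.

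Each function of $\AAA_s$ is $\Sigma_1$ over $N$, whether its level argument is below $\nu$ or is fixed at $\nu$. Indeed, satisfaction of its matrix is $\Sigma_0$, in the parameter $S_\mu$ if the level is $\mu<\nu$. To check that a name of rank $\xi$ is least, one searches only $S_\xi$ and the names of rank $\xi$ of finitely many shapes. So by Fact \ref{fact:it}(d), $(I,\gamma,s,p)$ is homogeneous.

Its collapse, with $J=I$, is a full system, and is in $C^*$ by Proposition \ref{prop:full}. By Lemma \ref{lem:cond}(c), some structure $\bar N\in C^*$ embeds $\Sigma_1$-elementarily into $N$, by a map which fixes $\kappa^\gamma$ pointwise and sends some $\bar u$ to $j(u)$. The $\Sigma_1$ hull of $\kappa^\gamma\cup u$ in $M$ is isomorphic to that of $\kappa^\gamma\cup\bar u$ in $\bar N$, and $C^*$ can collapse the latter.
\end{proof}

\section{Computing $C^*$ in a short $L[\UU]$}\label{sec:compute}

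From here on we need only Corollary \ref{cor:main}(b) from the previous section. We treat $L[\UU]$ and its Prikry extensions together.

\begin{thm}\label{thm:compute}
Assume that $V$ is a short $L[\UU]$. Let $N$ be the iterate in which every measure is used $\omega^2$ times, and let $\kappa^\gamma_\xi$ be the $\xi$th member of the $\gamma$th block. Let $A\subseteq\chi$, and put
\[
E_\gamma=\begin{cases}
\{\kappa^\gamma_{\omega\cdot n}\mid 0\leq n<\omega\}&\text{if }\gamma\in A,\\
\{\kappa^\gamma_{\omega\cdot n}\mid 1\leq n<\omega\}&\text{if }\gamma\notin A.
\end{cases}
\]
Let $G$ be generic for adding a Prikry sequence to $\kappa^\alpha$ for each $\alpha\in A$. Then
\[
(C^*)^{V[G]}=N[\langle E_\gamma\mid\gamma<\chi\rangle].
\]
For $A=\varnothing$ this computes $C^*$ in $V$ itself.
\end{thm}

\begin{rem}
As in \cite{Yaar}, we use only one property of the forcing (for which see \cite{Fuchs}): an ordinal has cofinality $\omega$ in $V[G]$ iff its cofinality in $V$ belongs to
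\[
T=\{\omega\}\cup\{\kappa^\alpha\mid\alpha\in A\}.
\]
\end{rem}

All remaining cofinality computations come from one observation.

\begin{lem}\label{lem:bounded}
Let $j:M\to N$ be an iteration of a short $L[\UU]$. Let $\eta$ be regular in $N$, with the critical points below $\eta$ bounded in $\eta$. Let $\vec f=\langle f_\xi\mid\xi<\nu\rangle\in M$, where $\omega\leq\nu<\eta$ and $j[\nu]\subseteq\nu$. Then the ordinals $j(f_\xi)(d)<\eta$, for $\xi<\nu$ and tuples $d$ of critical points below $\eta$, are bounded in $\eta$.
\end{lem}

\begin{proof}
If $\zeta<\eta$ exceeds those critical points, the ordinals in question belong to $\{j(\vec f\,)_\xi(a)\mid\xi<\nu,\ a\in\zeta^{<\omega}\}$. This set is in $N$ and has size less than $\eta$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compute}]
Write $C^*$ for $(C^*)^{V[G]}$. First let $j:V\to M$ be any iteration in $V$ using each measure at most $\omega^2$ times. The part before the $\alpha$th block fixes the inaccessible $\kappa^\alpha$, and the rest fixes all smaller ordinals. So $j[\nu]\subseteq\nu$ for every $\nu\in T$. Let $\Lambda_j$ be the set of limit points of single blocks, including their suprema. We claim that
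\begin{equation}\label{eq:cof}
\cf^{V[G]}(\eta)=\omega\iff\cf^M(\eta)\in T\cup\Lambda_j.
\end{equation}
We may assume that $\eta$ is regular in $M$, and the implication from right to left is clear. Suppose $\eta\notin T$ and $\cf^V(\eta)=\nu\in T$. Represent a cofinal $\nu$-sequence by Fact \ref{fact:it}(c). Lemma \ref{lem:bounded} shows that the critical points are unbounded in $\eta$. If no single block were unbounded in $\eta$, then $\eta$ would be a limit of at most $\chi$ measurables of $M$, and so singular in $M$. Thus $\eta\in\Lambda_j$, proving \eqref{eq:cof}.

Let $E=\langle E_\gamma\mid\gamma<\chi\rangle$ and $\lambda_\gamma=\sup E_\gamma$. For the iteration leading to $N$ we have
\[
T\cup\Lambda_j=\{\omega\}\cup\bigcup_{\gamma<\chi}(E_\gamma\cup\{\lambda_\gamma\}).
\]
Since $N=L[F^E]$, \eqref{eq:cof} defines $\ord_\omega^{V[G]}$ in $N[E]$. Hence $C^*\subseteq N[E]$.

For the converse, let $R\in C^*$ be the set of ordinals between $\omega$ and $\sup_\gamma\lambda_\gamma$ which are regular in $C^*$ and have cofinality $\omega$ in $V[G]$. We prove by induction on $\gamma$ that
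\begin{equation}\label{eq:R}
R\cap\lambda_\gamma=\bigcup_{\beta\leq\gamma}E_\beta.
\end{equation}
Then $E$ is obtained by dividing $R$ into consecutive $\omega$-sequences, so $N[E]\subseteq C^*$.

By the induction hypothesis $E\res\gamma\in C^*$. So by Corollary \ref{cor:main}(b), applied in $V[G]$, every subset of $\lambda_\gamma$ in $N$ is in $C^*$. Each $\eta\in R\cap\lambda_\gamma$ is therefore regular in $N$. It is not a $\lambda_\beta$ with $\beta<\gamma$, as these are singular in $C^*$. Now \eqref{eq:cof} gives the inclusion $\subseteq$ in \eqref{eq:R}.

For $n<\omega$, let $i_n:V\to M_n$ use only the $\gamma$th measure, $\omega\cdot n$ times, and put $\eta_n=i_n(\kappa^\gamma)$. The set $T\cup\Lambda_{i_n}$ differs finitely from $i_n(T)$, so it is in $M_n$. By \eqref{eq:cof}, $C^*\subseteq M_n$, and so $\eta_n$ is regular in $C^*$. Thus $\eta_n\in R$ for $n\geq1$, and also for $n=0$ if $\gamma\in A$. The iteration of the first $\gamma$ measures sends $\eta_n$ to $\kappa^\gamma_{\omega\cdot n}$, by elementarity, so
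\[
\kappa^\gamma_0=\eta_0<\eta_1<\dots<\eta_n\leq\kappa^\gamma_{\omega\cdot n}.
\]
By the inclusion already proved, this forces $\eta_n=\kappa^\gamma_{\omega\cdot n}$. Hence $E_\gamma\subseteq R$, as required.
\end{proof}

\section{Iterates of a short $L[\UU]$ inside $C^*$}\label{sec:inner}

We return to an arbitrary $V$. Instead of searching in $C^*$ for the positions of the measures, we fix them in advance. Welch \cite{Welch} uses $\omega$-sequences of successive cardinals to generate measures in $L[\mathrm{Card}]$, and we do the same with the cardinals of $C^*$. For an infinite $C^*$-cardinal $\mu$ put
\[
E^\mu_\beta=\bigl\{(\mu^{+\omega\cdot\beta+n+1})^{C^*}\bigm| n<\omega\bigr\},\qquad\lambda^\mu_\beta=\sup E^\mu_\beta.
\]

\begin{thm}\label{thm:inner}
Let $M$ be a short $L[\UU]$ with $\chi$ measures, and let $E^\mu=\langle E^\mu_\beta\mid\beta<\chi\rangle$. For all sufficiently large $\mu$, the iterate of $M$ according to $\langle\lambda^\mu_\beta\mid\beta<\chi\rangle$ is $L[F^{E^\mu}]$.
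\end{thm}

\begin{proof}
Let $c^\mu_\gamma(\xi)$ be the $\xi$th member of the $\gamma$th block of this iteration. We show by induction on $\gamma<\chi$ that for all sufficiently large $\mu$,
\begin{equation}\label{eq:fix}
c^\mu_\gamma(\varepsilon)=\varepsilon\quad\text{for every }\varepsilon\in E^\mu_\gamma.
\end{equation}
Then for large $\mu$ each $E^\mu_\gamma$ is a cofinal subset of the $\gamma$th block, and the theorem follows from Fact \ref{fact:it}(b).

Fix $\mu_0$ satisfying \eqref{eq:fix} for all $\beta<\gamma$. Let $j:M\to P$ use the $\beta$th measure $\lambda^{\mu_0}_\beta$ times for $\beta<\gamma$, and then the $\gamma$th measure $\omega_1\cdot\omega$ times. Let $I_\beta$ $(\beta\leq\gamma)$ be its blocks, let $\kappa=j(\kappa^\gamma)$, and let $\GG$ be the set of functions $\kappa^{<\omega}\to\kappa$ in $P$.

\begin{claim}\label{cl:G}
$C^*$ contains $\GG$ and a sequence $\langle E_\beta\mid\beta\leq\gamma\rangle$ with each $E_\beta$ a cofinal subset of $I_\beta$.
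\end{claim}

\begin{proof}
For $\beta<\gamma$ take $E_\beta=E^{\mu_0}_\beta$. In the ultrapower of $P$ by its $\gamma$th measure, $\GG$ is coded by a subset of the $\gamma$th measurable. So $\GG\in C^*$ by Corollary \ref{cor:main}(b). In particular, $C^*$ knows which ordinals below $\kappa$ are regular in $P$.

Let $P_0$ be the model at the start of the $\gamma$th block, let $\nu=\min I_\gamma$, and let $\delta=\cf^V((\nu^+)^{P_0})$. Using GCH in $P_0$, list its functions $\nu^{<\omega}\to\nu$ in order type $(\nu^+)^{P_0}$. Suppose that $\eta\in(\nu,\kappa)$ is regular in $P$ and is not a limit point of $I_\gamma$. In the iteration $P_0\to P$, the listed functions represent all ordinals below $\eta$. By Lemma \ref{lem:bounded}, each proper initial segment of the list represents a bounded set of them. Hence $\cf^V(\eta)=\delta$.

Let $E_\gamma$ be the set of $P$-regular $\eta\in(\nu,\kappa)$ whose cofinality is $\omega$ if $\delta>\omega$, and uncountable if $\delta=\omega$. Then $E_\gamma\in C^*$ and $E_\gamma\subseteq I_\gamma$. It is cofinal because $I_\gamma$ is closed, has type $\omega_1\cdot\omega$, and consists of $P$-regular cardinals.
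\end{proof}

Now let $\mu\geq|\GG|^{C^*}$ be any $C^*$-cardinal, and let $j':M\to N$ be the iteration according to $\langle\lambda^\mu_\beta\mid\beta<\chi\rangle$. For a tuple $a$ of critical points of $j$, let $a'$ be the tuple of critical points of $j'$ with the same indices. By Fact \ref{fact:it}(d),
\[
\pi(j(f)(a))=j'(f)(a')
\]
defines an elementary map $\pi:P\to N$. Call the other critical points of $j'$ in blocks $\leq\gamma$ \emph{new}.

Let $g,h\in\GG$, and let $d$ be a tuple of new points. Represent $g$ and $h$ using one tuple $a$. If a tuple $e$ from the sets $E_\beta$ has the pattern of $d$ and lies above $a$ in each block, then $(a,e)$ and $(a',d)$ are arranged in the same way. So by Fact \ref{fact:it}(d),
\begin{equation}\label{eq:compare}
\pi(g)(d)\leq\pi(h)(d)\iff g(e)\leq h(e)\text{ for all such $e$ high enough in each block}.
\end{equation}
By Claim \ref{cl:G}, the right side can be evaluated in $C^*$.

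Fix $\xi<\varepsilon\in E^\mu_\gamma$. By Fact \ref{fact:it}(c), each ordinal below $c^\mu_\gamma(\xi)$ is $\pi(g)(d)$ for some $g\in\GG$ and tuple $d$ of new points below $c^\mu_\gamma(\xi)$; the other critical points are absorbed into $g$. Identify $d$ with its tuple of indices. The pairs $(g,d)$ then form a set in $C^*$, whose size there is at most $\mu^{+\omega\cdot\gamma}+|\xi|<\varepsilon$. Their ordering by value is also in $C^*$: add dummy variables so that two pairs use the same tuple, and apply \eqref{eq:compare}. Since $\varepsilon$ is a cardinal of $C^*$, we get $c^\mu_\gamma(\xi)<\varepsilon$. As $c^\mu_\gamma$ is increasing and continuous, \eqref{eq:fix} follows.
\end{proof}

\begin{cor}
If some inner model has a short sequence of measures of length $\chi$, then so does some inner model of $C^*$.
\end{cor}

\begin{proof}
If $\UU$ is the given sequence, apply Theorem \ref{thm:inner} to $L[\UU]$. Since $E^\mu\in C^*$, the iterate $L[F^{E^\mu}]$ is an inner model of $C^*$.
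\end{proof}

\begin{rem}
In \cite[\S5]{Yaar} an iterate of $M$ is found under the assumption that $C^*$ contains the set of $\gamma$ for which $((\kappa^\gamma)^+)^M$ has cofinality $\omega$, and the general case is reached by thinning out $\UU$. Here Claim \ref{cl:G} need not hold uniformly in $\gamma$, so neither step is required.
\end{rem}

\section{Further remarks and open questions}

Sections \ref{sec:mice} and \ref{sec:inner} use only that $C^*$ is an inner model of ZFC containing $\ord_\omega\cap\alpha$ for every $\alpha$. Theorems \ref{thm:main} and \ref{thm:inner} therefore hold for every such model.

Shortness is what lets us index the blocks of all iterates by the same ordinal $\chi$. For longer sequences an ultrapower may create new blocks, and the argument does not apply as written. Ya'ar \cite[\S6]{Yaar} reports a theorem of Welch, proved with more inner model theory, that extends the computation of $C^*$ to models without a measurable limit of measurables. We do not know whether the present method reaches that far, and it does not address the question, recalled in \cite{Yaar}, whether $C^*$ itself can have a measurable cardinal.

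\end{document}
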